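\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Pa}{\mbox{$({\rm P}_\alpha)$}}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{rem}[thr]{Remark}
\numberwithin{equation}{section}

\title{Stability in the first approximation\\ for neutral type systems in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the stability of an equilibrium of a nonlinear neutral type system follows from its linear part. No assumption is made on the stability of the difference operator, so the characteristic roots may approach the imaginary axis. We prove that small smooth solutions decay for every choice of the nonlinear terms if and only if the roots satisfy $\RE\lambda\le -c(1+|\lambda|)^{-\alpha}$ for some $c>0$ and $\alpha\ge0$. Strong stability of the linear semigroup is neither necessary nor sufficient for this. We also find the exact relation between $\alpha$, the order of the nonlinear terms and the Sobolev space in which asymptotic stability holds, for regular nonlinear terms of odd order. For pointwise delays we deduce that Lyapunov's condition $\RE\lambda<0$ is enough when the delays are commensurate, and also for almost all delays. For every incommensurate choice of delays there is a system for which it is not enough.
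\end{abstract}

\section{Introduction}

One of the main reasons for studying a linear delay system is that it should describe nonlinear systems near an equilibrium. For retarded systems it does: if all characteristic roots have negative real parts, the equilibrium is asymptotically stable whatever the terms of higher order. For neutral type systems the classical theory gives this conclusion only when the roots are bounded away from the imaginary axis \cite{HVL}. The aim of this paper is to find the exact condition.

We consider the linear system
\begin{equation}\label{lin}
\dot z(t)=K\dot z_t+Lz_t,\qquad t\ge0,
\end{equation}
where $z(t)\in\R^n$ and $z_t(\theta)=z(t+\theta)$, $\theta\in[-1,0]$. Complex systems are included by doubling the dimension. We write $H^s=H^s(-1,0;\R^n)$, where $s$ is always an integer. The operator $L:H^1\to\R^n$ is bounded, and
$$
Kf=\int_{[-1,0)}\dd\mu(\theta)f(\theta)
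$$
with an arbitrary finite matrix measure $\mu$. The characteristic matrix and the set of roots are
$$
\Delta(\lambda)=\lambda I-\lambda K(\ee^{\lambda\theta}I)-L(\ee^{\lambda\theta}I),\qquad
\Sigma=\{\lambda\in\C:\ \det\Delta(\lambda)=0\}.
$$
The system is \emph{strongly stable} if $\|z_t\|_{H^1}\to0$ for every initial function in $H^1$. The \emph{critical case} is the one where all roots have negative real parts but $\sup\RE\Sigma=0$.

Much is known about the linear system in the critical case. The decay of sufficiently smooth solutions was studied by Hahn \cite{Hahn}, while Brumley \cite{Br} showed that unbounded solutions may exist. For $Kf=A_{-1}f(-1)$, strong stability was analyzed by Rabah, Sklyar and Rezounenko \cite{RSR} when $\det A_{-1}\ne0$, and by Rabah, Sklyar and Barkhayev \cite{RSB} in general. They proved the following for systems whose roots have negative real parts. The system is strongly stable if the eigenvalues of $A_{-1}$ on the unit circle are simple. It is unstable if one of them has a nontrivial Jordan block. In the remaining case both possibilities occur. Further linear results can be found in \cite{BFP,MB,SP}.

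Less is known about nonlinear systems. Their stability in the critical case was already investigated by Gromova \cite{Gr}. Junca and Lombard \cite{JL} treated a scalar critical equation by the energy method. For abstract equations, Paunonen and Seifert \cite{PS} obtained polynomial decay for contraction semigroups with nonlinear damping. We are not aware of an earlier necessary and sufficient condition for the stability of a neutral type system to be independent of its nonlinear terms.

The nonlinear system we study is
\begin{equation}\label{non}
\dot z(t)=K\dot z_t+Lz_t+g\big(z_t,\dot z(t-\tau_1),\dots,\dot z(t-\tau_q)\big),\qquad z_0=\phi,
\end{equation}
where $q\ge0$ and $\tau_j\in[0,1]$. A \emph{nonlinearity} is a $C^\infty$ map $g$ from a neighborhood of zero in $E=H^1\times\R^{nq}$ to $\R^n$ with $g(0)=0$ and $Dg(0)=0$. It has \emph{order} $\nu\ge2$ if $D^jg(0)=0$ for $j<\nu$. It is \emph{regular} if $q=0$. We put
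$$
r=1\ \text{ for regular } g,\qquad r=2\ \text{ otherwise},
$$
and a solution is understood to be of class $H^r$ on bounded intervals. In particular, every equation
\begin{equation}\label{dde}
\dot z(t)=f\big(z(t),z(t-h_1),\dots,z(t-h_\ell),\dot z(t-h_1),\dots,\dot z(t-h_\ell)\big)
\end{equation}
with smooth $f$, $f(0)=0$ and $h_j\in(0,1]$ is of the form (\ref{non}).

Neutral equations do not smooth their solutions, so smooth solutions require compatible data. We call $\phi\in H^s$, $s\ge2$, \emph{admissible} if (\ref{non}) and its time derivatives up to the order $s-2$ are satisfied at $t=0$. These conditions involve $\phi$ only, and they are necessary for the solution to be of class $H^s$. Near zero they define a manifold of finite codimension (Remark~\ref{rem_adm}).

The answer to our question is given by the following condition, in which $\alpha\ge0$:
\begin{equation}\tag{${\rm P}_\alpha$}
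\text{there is $c>0$ such that }\ \RE\lambda\le-c(1+|\lambda|)^{-\alpha}\ \text{ for all }\lambda\in\Sigma .
\end{equation}
The classical theory is the case $\alpha=0$.

\begin{thr}[on stability in the first approximation]\label{T1}
The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] Condition \Pa\ holds for some $\alpha$.
\item[\rm(ii)] For all integers $k\ge2$, $m\ge1$ there is $s$ with the following property. For every nonlinearity there are $\delta,C>0$ such that each admissible $\phi$ with $\|\phi\|_{H^s}\le\delta$ generates a unique solution of (\ref{non}) on $[-1,\infty)$, and
$$
\|z_t\|_{H^k}\le C(1+t)^{-m}\|\phi\|_{H^s},\qquad t\ge0 .
$$
\item[\rm(iii)] For every nonlinearity there are $s$ and $\delta>0$ such that every $C^\infty$ solution of (\ref{non}) on $[-1,\infty)$ with $\|z_0\|_{H^s}\le\delta$ tends to zero.
\end{enumerate}
Moreover, suppose that all roots have negative real parts but {\rm(i)} fails. Then there are a coordinate $y$ of $z$, a number $\tau\in(0,1/3)$ and a function $\Gamma\in C^\infty(\R^4;\R^n)$, vanishing to infinite order at zero, such that
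\begin{equation}\label{flat}
\dot z(t)=K\dot z_t+Lz_t+\Gamma\big(y(t),y(t-\tau),y(t-2\tau),y(t-3\tau)\big)
\end{equation}
has a sequence of unbounded $C^\infty$ solutions whose initial functions tend to zero in every $H^s$.
\end{thr}

The estimate in (ii) loses derivatives. This is unavoidable, since under (i) the linear semigroup may be unbounded. The next theorem says when there is no loss and how much smoothness is needed. The zero solution is called \emph{asymptotically stable in $H^s$} if for each $\varepsilon>0$ there is $\delta>0$ such that every admissible $\phi$ with $\|\phi\|_{H^s}\le\delta$ generates a unique solution on $[-1,\infty)$ with $\sup_t\|z_t\|_{H^s}\le\varepsilon$ and $\|z_t\|_{H^s}\to0$.

\begin{thr}[on the critical smoothness]\label{T2}
Let $s\ge2$ and let $\nu\ge3$ be odd. The zero solution of (\ref{non}) is asymptotically stable in $H^s$ for every regular nonlinearity of order $\nu$ if and only if (\ref{lin}) is strongly stable and \Pa\ holds with
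$$
\alpha=(s-1)(\nu-1).
$$
\end{thr}

Sufficient conditions for all orders and for non-regular nonlinearities are given in Theorem~\ref{T4}. In the space $H^1$ itself, every critical system loses its asymptotic stability under a suitable cubic term (Proposition~\ref{periodic}).

It remains to decide when \Pa\ follows from Lyapunov's condition $\RE\lambda<0$. We do this for systems with pointwise delays,
\begin{equation}\label{point}
\dot z(t)=A_0z(t)+\sum_{j=1}^{\ell}\big(A_jz(t-h_j)+A_{-j}\dot z(t-h_j)\big),\qquad h\in(0,1]^\ell .
\end{equation}

\begin{thr}[on pointwise delays]\label{T3}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If the delays are commensurate and all roots of (\ref{point}) have negative real parts, then \Pa\ holds for some $\alpha$.
\item[\rm(b)] For any fixed matrices, the same implication holds for Lebesgue almost every $h$.
\item[\rm(c)] If the delays are not commensurate, there are $2\times2$ matrices for which (\ref{point}) is strongly stable, but \Pa\ fails for every $\alpha$.
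\end{enumerate}
\end{thr}

Thus, for commensurate delays and for almost all delays, small smooth solutions of (\ref{dde}) tend to zero as soon as the roots of the linearization have negative real parts. This covers the case of Jordan blocks, where the linear system is unstable in the sense of \cite{RSR,RSB}. On the other hand, by (c), a strongly stable system can be destabilized by a term of infinite order.

Let us describe the method. We use no Riesz basis and no decomposition of the state space. The starting point is that only a bounded number of roots lie near any point of the imaginary axis. This turns \Pa\ into two estimates: polynomial growth without loss of derivatives, and polynomial decay with loss. We play them against each other as in the theory of small solutions of dispersive equations \cite{KP}. For Theorem~\ref{T2} we use instead a time-integrated estimate, derived from the theorem of Borichev and Tomilov \cite{BT}. The converse statements are proved by constructing nonlinearities for which prescribed oscillations are exact solutions. Part (a) of Theorem~\ref{T3} can also be obtained from the known expansions of chains of roots (cf.\ \cite{BFP}). We derive it together with (b) from an elimination argument.

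The paper is organized as follows. Section~2 contains the preliminaries and Section~3 the linear estimates. Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in Sections~4, 5 and~6 respectively. At the end of Section~6 we return to the example of \cite{RSB}.

\section{Preliminaries}

The letters $C$, $c$ denote positive constants which may change from line to line. Linear operators are complexified without comment. For $j\in\mathbb Z$ we put
$$
\br j=1+|j|,\qquad |z|_{k,j}=\|z\|_{H^k(j-2,\,j+1)} .
$$
We fix $\psi\in C_c^\infty(-1,1)$, $\psi\ge0$, whose translates $\psi_j=\psi(\cdot-j)$ have sum one.

\subsection{The solution operator and the semigroup}

Put $\cD z(t)=\dot z(t)-K\dot z_t-Lz_t$. The operator $\cD$ maps $H^{k+1}(a-1,b)$ boundedly to $H^k(a,b)$ and commutes with differentiation. Under the Laplace transform it becomes multiplication by $\Delta(\lambda)$.

The matrices $\lambda^{-1}\Delta(\lambda)$ and $\lambda^{-1}\Delta'(\lambda)$ are bounded for $|\lambda|\ge1$ in every vertical strip. Since $\mu$ has no mass at zero, $\lambda^{-1}\Delta(\lambda)\to I$ uniformly as $\RE\lambda\to+\infty$. We fix $\sigma_0\ge1$ such that $\|\lambda^{-1}\Delta(\lambda)-I\|\le1/2$ for $\RE\lambda\ge\sigma_0$, and we set
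$$
M(\lambda)=(1+|\lambda|)\,\|\Delta(\lambda)^{-1}\| .
$$

Let $F\in L^2_{\rm loc}(\R)$ vanish on a left half-line. By the Paley--Wiener theorem and truncation, there is a unique $w=\cG F\in H^1_{\rm loc}(\R)$ which vanishes on a left half-line and satisfies $\cD w=F$. The operator $\cG$ is causal: if $F=0$ on $(-\infty,a)$, then so is $\cG F$. It commutes with translations and with differentiation. If $M$ is bounded on $\{\RE\lambda\ge\sigma\}$, Plancherel's theorem gives
\begin{equation}\label{planch}
\|\ee^{-\sigma t}w\|_{L^2}+\|\ee^{-\sigma t}\dot w\|_{L^2}\le C\sup_{\RE\lambda=\sigma}M(\lambda)\,\|\ee^{-\sigma t}F\|_{L^2}.
\end{equation}
This always applies to $\sigma=\sigma_0$.

System (\ref{lin}) defines a $C_0$-semigroup $T(t)\phi=z_t$ on $H^1$. Its generator is
$$
A\phi=\phi',\qquad D(A)=\{\phi\in H^2:\ \phi'(0)=K\phi'+L\phi\},
$$
and the spectrum of $A$ is $\Sigma$ (see \cite{Henry,BHS}). The map $\phi\mapsto(\phi(0)-K\phi,\phi)$ identifies $H^1$ with the domain of the generator of the model in $M_2=\R^n\times L^2$ used in \cite{BHS,RSR,RSB}. Hence the two semigroups are similar, and our notion of strong stability agrees with that of \cite{RSR,RSB}. If the system is strongly stable, then $T(t)$ is bounded and all roots have negative real parts.

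\subsection{The characteristic matrix near the imaginary axis}

We need a standard minimum modulus estimate in the following form.

\begin{lem}\label{factor}
Let $f$ be entire, let $d\ge0$ be an integer and let $\sigma_1\ge1$. Suppose that $\lambda^{-d}f(\lambda)$ is bounded for $|\lambda|\ge1$ in every vertical strip, and bounded away from zero on the line $\RE\lambda=\sigma_1$ for large $|\lambda|$. Put $R=\sigma_1+3$. Then there are $N\ge1$ and $C$ with the following property. For every real $\omega$ with $|\omega|\ge C$ there is a monic polynomial $\Pi_\omega$ of degree at most $N$, whose zeros are zeros of $f$, such that
$$
C^{-1}|\Pi_\omega(\lambda)|\le|\lambda^{-d}f(\lambda)|\le C|\Pi_\omega(\lambda)|,\qquad|\lambda-\ii\omega|\le R .
$$
\end{lem}

\begin{proof}
For large $|\omega|$ the function $\lambda^{-d}f$ is bounded in the disc $|\lambda-\ii\omega|\le5R$, and bounded below at $\sigma_1+\ii\omega$, uniformly in $\omega$. By Jensen's formula it has at most $N$ zeros in $|\lambda-\ii\omega|\le2R$. Let $\Pi_\omega$ be the monic polynomial with these zeros. On the circle of radius $3R$ we have $|\Pi_\omega|\ge1$, so $u=\lambda^{-d}f/\Pi_\omega$ satisfies $|u|<C$ inside this circle. Also $|u(\sigma_1+\ii\omega)|\ge c(3R)^{-N}$. Harnack's inequality for the positive harmonic function $\log(C/|u|)$ in the disc of radius $2R$ gives the lower bound for $|u|$.
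\end{proof}

We apply the lemma to $f=\det\Delta$ with $d=n$, $\sigma_1=\sigma_0$. In Sections 2--5, $N$ and $\Pi_\omega$ refer to this choice. By Cramer's rule, for large $|\omega|$,
\begin{equation}\label{theta}
\lambda\Delta(\lambda)^{-1}=\Theta_\omega(\lambda)/\Pi_\omega(\lambda),\qquad|\lambda-\ii\omega|\le R,
\end{equation}
where $\Theta_\omega$ is analytic and bounded uniformly in $\omega$. Put
$$
\varrho(\lambda)=\min\{1,\operatorname{dist}(\lambda,\Sigma)\},
$$
so that $|\Pi_\omega|\ge\varrho^N$.

\begin{lem}\label{resolv}
If \Pa\ holds, then
\begin{gather}
M(\lambda)\le C\big(1+(\RE\lambda)^{-N}\big),\qquad M(\lambda)\le C(1+|\lambda|)^{\alpha N},\qquad\RE\lambda>0,\label{Mb}\\
\big\|(\Delta^{-1})^{(j)}(\ii\omega)\big\|\le C_j(1+|\omega|)^{\alpha(N+j)-1},\qquad \omega\in\R,\ j\ge0 .\label{Mder}
\end{gather}
\end{lem}

\begin{proof}
The function $M$ is bounded for $\RE\lambda\ge\sigma_0$, and on compact subsets of the closed right half-plane. By (\ref{theta}), $M\le C\varrho^{-N}$ for $-1\le\RE\lambda\le\sigma_0$ and large $|\IM\lambda|$. For $\RE\lambda\ge0$ we have $\varrho(\lambda)\ge\min\{1,\RE\lambda\}$ and $\varrho(\lambda)\ge c(1+|\lambda|)^{-\alpha}$. This gives (\ref{Mb}). Cauchy's inequalities on the circle $|\lambda-\ii\omega|=\varrho(\ii\omega)/2$ give (\ref{Mder}).
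\end{proof}

\subsection{The nonlinear term}

Write
$$
u_z(t)=\big(z_t,\dot z(t-\tau_1),\dots,\dot z(t-\tau_q)\big)\in E,\qquad \cN(z)(t)=g(u_z(t)).
$$
On the interval $J=(j-1,j+1)$ we have
\begin{equation}\label{uz}
\|u_z\|_{H^k(J;E)}\le C|z|_{k+1,j},\qquad\|u_z\|_{L^\infty(J;E)}\le C|z|_{r,j}.
\end{equation}
The next lemma is Moser's inequality in our setting.

\begin{lem}\label{tame}
Let $g$ have order $\nu$ and let $k\ge0$. If $|z|_{r,j}$ is sufficiently small, then
$$
\|\psi_j\cN(z)\|_{H^k(\R)}\le C\,|z|_{r,j}^{\nu-1}\,|z|_{k+1,j}.
$$
The constant and the smallness condition do not depend on $j$.
\end{lem}

\begin{proof}
Let $u=u_z$; all norms are taken on $J$. Near zero, $\|D^ag(u)\|\le C|u|^{\max(\nu-a,0)}$ for $a\le k$. This settles the case $k=0$. For $k\ge1$, the $k$-th derivative of $g(u)$ is a sum of terms $D^ag(u)[u^{(k_1)},\dots,u^{(k_a)}]$ with $k_1+\dots+k_a=k$ and $k_l\ge1$. We use H\"older's inequality and the Gagliardo--Nirenberg inequality
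$$
\|u^{(k_l)}\|_{L^{2k/k_l}}\le C\|u\|_{L^\infty}^{1-k_l/k}\|u\|_{H^k}^{k_l/k},
$$
whose usual proof applies to functions with values in a Hilbert space. The $L^2$ norm of each term is then at most
$$
C\|u\|_{L^\infty}^{\max(\nu-a,0)+a-1}\|u\|_{H^k}\le C\|u\|_{L^\infty}^{\nu-1}\|u\|_{H^k}.
$$
Lower derivatives are treated in the same way, and (\ref{uz}) completes the proof.
\end{proof}

\begin{rem}\label{rem_adm}\rm
Let $\tilde\phi$ be an $H^s$ extension of $\phi$ to $\R$. Then $\phi$ is admissible exactly when the derivatives of $\cD\tilde\phi-\cN(\tilde\phi)$ of orders $0,\dots,s-2$ vanish at $t=0$. By the chain rule, these derivatives depend on $\phi$ only and define a smooth map from a neighborhood of zero in $H^s$ to $\R^{n(s-1)}$. Its differential at zero sends $\ee^{\lambda\theta}v$ to $(\lambda^j\Delta(\lambda)v)_{j=0}^{s-2}$. Taking $s-1$ distinct real values $\lambda>\sigma_0$, we see from the Vandermonde determinant that the differential is onto. So the small admissible functions form a manifold of codimension $n(s-1)$.
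\end{rem}

\section{Estimates for the linear system}

In this section $F$ is supported in an interval $[-t_0,t_0]$, and the constants may depend on $t_0$. We write $W=\cG F$.

\subsection{Growth and decay}

\begin{prop}\label{lin1}
Let \Pa\ hold. Then for all $l\in\mathbb Z$
\begin{align}
|W|_{k+1,l}&\le C\br l^{N}\|F\|_{H^k},&&k\ge0,\label{grow}\\
|W|_{k,l}&\le C\br l^{-m}\|F\|_{H^{s-1}},&&k,m\ge1,\quad s\ge k+\alpha(N+m).\label{decay}
\end{align}
\end{prop}

\begin{proof}
To get (\ref{grow}), apply (\ref{planch}) with $\sigma=1/\br l$ to $F$ and its derivatives, and use the first inequality in (\ref{Mb}).

We turn to (\ref{decay}). The second inequality in (\ref{Mb}) and Plancherel's theorem show that $\|\ee^{-\sigma t}W\|_{L^2}$ stays bounded as $\sigma\downarrow0$. Hence $W\in L^2(\R)$, and its Fourier transform is $\Delta(\ii\omega)^{-1}\widehat F(\ii\omega)$. We differentiate this product $m$ times. The derivatives of $\widehat F$ are the transforms of the functions $(-t)^jF$, whose $H^{s-1}$ norms are at most $C\|F\|_{H^{s-1}}$. Since $k+\alpha(N+m)-1\le s-1$, estimate (\ref{Mder}) yields $\|t^mW\|_{H^k(\R)}\le C\|F\|_{H^{s-1}}$. This proves (\ref{decay}) for $|l|\ge3$. The other values of $l$ are covered by (\ref{grow}).
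\end{proof}

\subsection{Strongly stable systems}

Suppose now that (\ref{lin}) is strongly stable. We have $W_t=T(t-t_0)W_{t_0}$ for $t\ge t_0$, and (\ref{planch}) with $\sigma=\sigma_0$ controls $W$ on bounded intervals. Applying this to $F$ and its derivatives, we get
\begin{equation}\label{bdd}
|W|_{k+1,l}\le C\|F\|_{H^k},\qquad \lim_{l\to\infty}|W|_{k+1,l}=0 .
\end{equation}

In this situation the power $N$ in the bound $M\le C\varrho^{-N}$ can be replaced by one. For families of matrices an estimate of this kind was proved by Jin \cite{Jin}.

\begin{lem}\label{dist}
If (\ref{lin}) is strongly stable, then $M(\ii\omega)\le C/\varrho(\ii\omega)$ for $\omega\in\R$.
\end{lem}

\begin{proof}
Let $\lambda=\sigma+\ii\omega$, $0<\sigma\le3$, and take $F=\psi(t)\ee^{\ii\omega t}v$. Then $\widehat F(\lambda)=v\int\psi\,\ee^{-\sigma t}\dd t$, and this integral is at least $\ee^{-3}$. By (\ref{bdd}),
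$$
(1+|\lambda|)\,|\Delta(\lambda)^{-1}\widehat F(\lambda)|\le\int\ee^{-\sigma t}\big(|W|+|\dot W|\big)\dd t\le C|v|/\sigma .
$$
Thus $M(\lambda)\le C/\RE\lambda$ for $0<\RE\lambda\le3$.

It suffices to prove the lemma for large $|\omega|$. Put $\varrho=\varrho(\ii\omega)$ and let $B$ be the disc $|\lambda-\ii\omega-2\varrho|\le\varrho$. Every zero of $\Pi_\omega$ is at distance at least $\varrho$ from $\ii\omega$, so $|\Pi_\omega|\le4^N|\Pi_\omega(\ii\omega)|$ on $B$. Since $\RE\lambda\ge\varrho$ on $B$, formula (\ref{theta}) gives
\begin{equation}\label{onB}
\|\Theta_\omega\|\le C|\Pi_\omega(\ii\omega)|/\varrho\quad\text{on }B .
\end{equation}
Let $\Theta^0$ be the Taylor polynomial of $\Theta_\omega$ of degree $N-1$ at $\ii\omega$. On $B$ we have $\|\Theta_\omega-\Theta^0\|\le C\varrho^N\le C|\Pi_\omega(\ii\omega)|$, so $\Theta^0$ also satisfies (\ref{onB}). By rescaling and the equivalence of norms on polynomials of degree less than $N$,
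$$
\|\Theta_\omega(\ii\omega)\|=\|\Theta^0(\ii\omega)\|\le C\max_B\|\Theta^0\|\le C|\Pi_\omega(\ii\omega)|/\varrho .
$$
Now use (\ref{theta}) again.
\end{proof}

We shall use the following result \cite[Theorem~2.4]{BT}.

\smallskip\noindent
{\it Let $T(t)$ be a bounded $C_0$-semigroup on a Hilbert space whose generator $A$ has no spectrum on $\ii\R$, and let $\alpha>0$. If $\|(\ii\omega-A)^{-1}\|=O(|\omega|^\alpha)$ as $|\omega|\to\infty$, then $\|T(t)A^{-1}\|=O(t^{-1/\alpha})$ as $t\to\infty$.}

\begin{prop}\label{lin2}
Let (\ref{lin}) be strongly stable and satisfy \Pa. Let $r\in\{1,2\}$, $s>r$, $p\ge1$ and $(s-r)p\ge\alpha$, with strict inequality if $p<2$. Then
$$
\Big(\sum_l|W|_{r,l}^p\Big)^{1/p}\le C\|F\|_{H^{s-1}} .
$$
\end{prop}

\begin{proof}
Increasing $\alpha$ if necessary, we assume $\alpha>0$. The case $r=2$ follows from the case $r=1$, with $s-1$ in place of $s$, applied to $F$ and $\dot F$. So let $r=1$, and put $\kappa=s-1\ge1$.

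First we estimate the resolvent. Let $\lambda=\ii\omega$, $|\omega|\ge1$ and $\xi\in H^1$. Put
$$
\eta(\theta)=\int_\theta^0\ee^{\lambda(\theta-\tau)}\xi'(\tau)\dd\tau,\qquad\phi^0=(\xi+\eta)/\lambda .
$$
Then $(\phi^0)'=\eta$, $\eta(0)=0$ and $\lambda\phi^0-(\phi^0)'=\xi$. Hence
$$
(\lambda-A)^{-1}\xi=\phi^0+\ee^{\lambda\theta}\Delta(\lambda)^{-1}(K\eta+L\phi^0).
$$
Since $\|\phi^0\|_{C^1}\le C\|\xi\|_{H^1}$, Lemma~\ref{dist} and \Pa\ give
$$
\|(\ii\omega-A)^{-1}\|\le C(1+M(\ii\omega))\le C|\omega|^\alpha .
$$
By the theorem just quoted, $\|T(t)A^{-k}\|\le\|T(t/k)A^{-1}\|^k\le C(1+t)^{-k/\alpha}$. If $F\in H^k$, then $t\mapsto W_t$ is of class $C^k$ with values in $H^1$. So $W_{t_0}\in D(A^k)$ and $A^kW_{t_0}=(W^{(k)})_{t_0}$. Together with (\ref{bdd}) this yields
\begin{equation}\label{BTd}
|W|_{1,l}\le C\br l^{-k/\alpha}\|F\|_{H^k},\qquad k\ge0 .
\end{equation}

Now write $F=\sum_{j\ge0}F_j$, where $F_j$ is the part of $F$ with frequencies $2^j\le1+|\omega|<2^{j+1}$. The numbers $c_j=2^{j\kappa}\|F_j\|_{L^2}$ satisfy $\sum c_j^2\le C\|F\|_{H^\kappa}^2$. Fix $\chi\in C_c^\infty(\R)$ equal to one on $[-t_0,t_0]$, so that $F=\sum\chi F_j$. We apply (\ref{BTd}) to each $\chi F_j$, once with $k=0$ and once with $k=\kappa+1$. If $a\ge0$ is an integer and $2^{a\alpha}\le\br l<2^{(a+1)\alpha}$, we obtain
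$$
|W|_{1,l}\le C\sum_j\min\{1,2^{(j-a)(\kappa+1)}\}\,2^{-j\kappa}c_j\le C2^{-a\kappa}\tilde c_a,\qquad\tilde c_a=\sum_j2^{-|j-a|}c_j .
$$
There are at most $C2^{a\alpha}$ such indices $l$, so
$$
\sum_l|W|_{1,l}^p\le C\sum_a2^{a(\alpha-\kappa p)}\tilde c_a^{\,p}.
$$
By Young's inequality, $\sum\tilde c_a^2\le C\sum c_j^2$. Hence the last sum is at most $C\|F\|_{H^\kappa}^p$, both when $\kappa p>\alpha$ and when $\kappa p=\alpha$, $p\ge2$.
\end{proof}

\section{Stability analysis}

\subsection{Construction of global solutions}

We use two pairs of norms for functions on $\R$. The first pair, with $2\le k\le s$ and $m\ge1$, is
\begin{equation}\label{I}
\begin{aligned}
\|z\|_X&=\sup_j\big(\br j^{-N}|z|_{s,j}+\br j^m|z|_{k,j}\big),\\
\|F\|_Y&=\sum_j\|\psi_jF\|_{H^{s-1}}+\sup_j\br j^{2m}\|\psi_jF\|_{H^{k-1}} .
\end{aligned}
\end{equation}
The second pair, with $s>r$ and $p\ge1$, is
\begin{equation}\label{II}
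\|z\|_X=\sup_j|z|_{s,j}+\Big(\sum_j|z|_{r,j}^p\Big)^{1/p},\qquad\|F\|_Y=\sum_j\|\psi_jF\|_{H^{s-1}} .
\end{equation}
For $\phi\in H^s$, let $\tilde\phi$ be an extension supported in $[-2,1]$ with $\|\tilde\phi\|_{H^s(\R)}\le C\|\phi\|_{H^s}$.

\begin{lem}\label{fixed}
Suppose that for one of these pairs
\begin{align}
\|\cG F\|_X&\le C_0\|F\|_Y&&\text{whenever $F=0$ on $(-\infty,0)$},\label{h1}\\
\|\cN(z)\|_Y&\le C_0\|z\|_X^2&&\text{whenever $\|z\|_X$ is small}.\label{h2}
\end{align}
Then every admissible $\phi$ which is small enough in $H^s$ generates a unique solution of (\ref{non}) on $[-1,\infty)$. It is the restriction of $z=\tilde\phi+\cG F$, where $F=0$ on $(-\infty,0)$ and
$$
\|z\|_X+\|F\|_Y\le C\|\phi\|_{H^s}.
$$
\end{lem}

\begin{proof}
We use the familiar scheme of a bound in a strong norm and contraction in a weak one (see \cite{Maj}). Put $\varepsilon=\|\phi\|_{H^s}$. Then $\|\tilde\phi\|_X+\|\cD\tilde\phi\|_Y\le C_1\varepsilon$. Let $\mathcal B$ be the set of functions $w$ which vanish on $(-\infty,0]$ and satisfy $\|w\|_X\le2C_0C_1\varepsilon$. For $w\in\mathcal B$ define
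$$
f_w=\cN(\tilde\phi+w)-\cD\tilde\phi,\qquad F_w=\mathbf 1_{(0,\infty)}f_w,\qquad\Phi(w)=\cG F_w .
$$
The function $f_w$ belongs to $H^{s-1}_{\rm loc}$ and equals $\cN(\tilde\phi)-\cD\tilde\phi$ for $t\le0$. By admissibility, its derivatives up to the order $s-2$ vanish at zero. Therefore $F_w\in H^{s-1}_{\rm loc}$, and by (\ref{h2})
$$
\|F_w\|_Y\le\|f_w\|_Y\le C_1\varepsilon+C\varepsilon^2 .
$$
By (\ref{h1}), $\Phi$ maps $\mathcal B$ into itself when $\varepsilon$ is small.

Equip $\mathcal B$ with the metric given by
$$
\|w\|_*=\|\ee^{-\sigma_0t}w\|_{L^2}+\|\ee^{-\sigma_0t}\dot w\|_{L^2}.
$$
This quantity is finite on $\mathcal B$. A limit in this metric of elements of $\mathcal B$ is also a weak $H^s$ limit on bounded intervals, so it lies in $\mathcal B$. Thus $\mathcal B$ is complete. By (\ref{uz}), the values $u_{\tilde\phi+w}(t)$ lie in a ball of radius $C\varepsilon$, on which $\|Dg\|\le C\varepsilon$. Hence (\ref{planch}) gives, for $w^1,w^2\in\mathcal B$,
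\begin{equation}\label{contr}
\|\Phi(w^1)-\Phi(w^2)\|_*\le C\varepsilon\|\ee^{-\sigma_0t}u_{w^1-w^2}\|_{L^2(\R;E)}\le C\varepsilon\|w^1-w^2\|_* .
\end{equation}
For small $\varepsilon$ there is therefore a fixed point $w$, and $z=\tilde\phi+w$ is the required solution.

Finally, let $z^1$ be another solution with the same initial function, and suppose that $z^1=z$ up to a time $t_1\ge0$. The function $u_{z^1}$ is continuous, so it remains in a ball of radius $C\varepsilon$ up to some time $t_2>t_1$. By causality, the estimate (\ref{contr}) also holds with the norms taken over $(-\infty,t_2)$. It gives $z^1=z$ up to the time $t_2$. Uniqueness follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}: sufficiency}

Assume (i). We may increase $m$, so let $m\ge N+2$. Choose $s\ge k+\alpha(N+m)$ and use the norms (\ref{I}). It is enough to check (\ref{h1}) and (\ref{h2}).

Since $r\le2\le k$, Lemma~\ref{tame} gives
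$$
\|\psi_j\cN(z)\|_{H^{s-1}}\le C\br j^{N-m}\|z\|_X^2,\qquad\|\psi_j\cN(z)\|_{H^{k-1}}\le C\br j^{-2m}\|z\|_X^2 .
$$
The first bound is summable in $j$, and (\ref{h2}) follows.

Let $F=0$ on $(-\infty,0)$. Then $|\cG F|_{s,l}=0$ for $l<0$. For $l\ge0$, causality shows that on $(l-2,l+1)$
$$
\cG F=\sum_{0\le j\le l+1}\cG(\psi_jF).
$$
By (\ref{grow}) and translation invariance,
$$
|\cG F|_{s,l}\le C\sum_{0\le j\le l+1}\br{l-j}^N\|\psi_jF\|_{H^{s-1}}\le C\br l^N\|F\|_Y .
$$
For the lower norm we use (\ref{decay}) when $j\le l/2$ and (\ref{grow}) when $j>l/2$:
\begin{align*}
|\cG F|_{k,l}&\le C\sum_{0\le j\le l/2}\br{l-j}^{-m}\|\psi_jF\|_{H^{s-1}}+C\sum_{l/2<j\le l+1}\br{l-j}^N\|\psi_jF\|_{H^{k-1}}\\
&\le C\big(\br l^{-m}+\br l^{N+1-2m}\big)\|F\|_Y\le C\br l^{-m}\|F\|_Y .
\end{align*}
This proves (\ref{h1}), and Lemma~\ref{fixed} gives (ii).

The initial function of a $C^\infty$ solution is admissible, so (ii) implies (iii).

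\subsection{Proof of Theorem~\ref{T1}: necessity}

If there is a root $\lambda$ with $\RE\lambda\ge0$, then (iii) fails for $g=0$, as the solutions $\RE(\ee^{\lambda t}v)$ with $\Delta(\lambda)v=0$ show. It remains to prove the last assertion of the theorem. So let all roots have negative real parts, and let \Pa\ fail for every $\alpha$.

\smallskip
\emph{Step 1: growing approximate solutions.} The set $\Sigma$ is discrete and symmetric with respect to the real axis. Hence there are roots $-\sigma_k+\ii\omega_k$, $k\ge1$, with $\sigma_k>0$, $\omega_k\to+\infty$ and $\sigma_k\omega_k^j\to0$ for every $j$. Choose $v_k\in\operatorname{Ker}\Delta(-\sigma_k+\ii\omega_k)$ with a coordinate of largest modulus equal to $1$. After passing to a subsequence, this is the same coordinate for all $k$. Let $y$ be the corresponding coordinate of $z$. We reflect the roots in the imaginary axis and put
$$
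\lambda_k=\sigma_k+\ii\omega_k,\qquad b_k=\Delta(\lambda_k)v_k .
$$
The bound on $\Delta'$ gives $|b_k|\le C\sigma_k\omega_k$.

For an open arc of the unit circle and any $k_0$, the set of $\tau$ such that $\ee^{-\ii\omega_k\tau}$ lies in the arc for some $k\ge k_0$ is open and dense. By Baire's theorem there is $\tau\in(0,1/3)$ such that every point of the circle is a limit point of $\ee^{-\ii\omega_k\tau}$. Put $w_k=\ee^{-\lambda_k\tau}$. Passing to a further subsequence, we arrange that
$$
\omega_k\ge2^k,\qquad|b_k|\le\omega_k^{-k^2},\qquad\big|w_k-\ii\,\ee^{\ii2^{-k}}\big|\le2^{-k-4}.
$$
Then
\begin{equation}\label{sep}
|w_k|\le1,\qquad\IM w_k\ge1/2,\qquad|w_j-w_k|\ge2^{-k-2}\quad(j\ne k).
\end{equation}

\emph{Step 2: separation in $\R^4$.} For $\zeta\in\C$ put
$$
x_k(\zeta)=\RE(\zeta,\zeta w_k,\zeta w_k^2,\zeta w_k^3)\in\R^4 .
$$
By (\ref{sep}), the real linear maps $\zeta\mapsto\RE(\zeta,\zeta w_k)$ have uniformly bounded inverses. Hence $c_1|\zeta|\le|x_k(\zeta)|\le2|\zeta|$ with $c_1>0$, and there are linear maps $S_k:\R^4\to\R^n$ such that
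$$
S_kx_k(\zeta)=\RE(\zeta b_k),\qquad\|S_k\|\le C|b_k| .
$$
For $x=(x^0,x^1,x^2,x^3)$ define
$$
R_kx=\big(x^2-2x^1\RE w_k+|w_k|^2x^0,\ \ x^3-2x^2\RE w_k+|w_k|^2x^1\big).
$$
Then $R_kx_j(\zeta)=\RE(\zeta',\zeta'w_j)$, where $\zeta'=\zeta(w_j-w_k)(w_j-\overline{w_k})$. So, for some $c_2>0$,
\begin{equation}\label{Rk}
R_kx_k(\zeta)=0,\qquad|R_kx_j(\zeta)|\ge c_22^{-k}|x_j(\zeta)|\quad(j\ne k).
\end{equation}

\emph{Step 3: the nonlinearity.} Let $\chi\in C^\infty(\R)$ be equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put $a_k=\omega_k^{-k}$ and
$$
\Gamma_k(x)=\Big(1-\chi\Big(\frac{|x|^2}{a_k^2}\Big)\Big)\,\chi\Big(\frac{4^k|R_kx|^2}{c_2^2|x|^2}\Big)\,S_kx,\qquad\Gamma=\sum_{k\ge1}\Gamma_k .
$$
Each $\Gamma_k$ is smooth and vanishes for $|x|\le a_k/2$. Moreover,
$$
\|D^j\Gamma_k(x)\|\le C_j|b_k|\,(2^k/a_k)^j(1+|x|)\le C_j\,\omega_k^{-k^2+(k+1)j}(1+|x|).
$$
These bounds are summable in $k$ for each $j$. Thus $\Gamma\in C^\infty(\R^4;\R^n)$, and all its derivatives vanish at zero. By (\ref{Rk}),
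$$
\Gamma(x_k(\zeta))=\RE(\zeta b_k)\qquad\text{whenever }|\zeta|\ge a_k/c_1 .
$$

Now put $\zeta(t)=(a_k/c_1)\ee^{\lambda_kt}$ and $z(t)=\RE(\zeta(t)v_k)$. Then
$$
\big(y(t),y(t-\tau),y(t-2\tau),y(t-3\tau)\big)=x_k(\zeta(t)),\qquad\cD z(t)=\RE(\zeta(t)b_k).
$$
Since $|\zeta(t)|\ge a_k/c_1$ for $t\ge0$, the function $z$ solves (\ref{flat}). It is unbounded because $\sigma_k>0$. Its initial function satisfies $\|z_0\|_{H^s}\le C_s\omega_k^{s-k}$, which tends to zero as $k\to\infty$. This completes the proof of Theorem~\ref{T1}.\qed

\section{The critical smoothness}

We prove the two directions of Theorem~\ref{T2} in a more general form.

\begin{thr}\label{T4}
Let (\ref{lin}) be strongly stable and satisfy \Pa. Let $g$ have order $\nu\ge2$, and let $s>r$ satisfy
$$
(s-r)(\nu-1)\ge\alpha,
$$
with strict inequality if $\nu=2$. Then the zero solution of (\ref{non}) is asymptotically stable in $H^s$.
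\end{thr}

\begin{proof}
We use the norms (\ref{II}) with $p=\nu-1$. By (\ref{bdd}), Proposition~\ref{lin2} and translation invariance, $\|\cG(\psi_jF)\|_X\le C\|\psi_jF\|_{H^{s-1}}$. Summing over $j$ gives (\ref{h1}). By Lemma~\ref{tame},
$$
\|\cN(z)\|_Y\le C\sum_j|z|_{r,j}^{\nu-1}|z|_{s,j}\le C\|z\|_X^{\nu},
$$
which gives (\ref{h2}). Lemma~\ref{fixed} now provides a solution $z=\tilde\phi+\sum_{j\ge0}\cG(\psi_jF)$ with $\sup_t\|z_t\|_{H^s}\le C\|\phi\|_{H^s}$ and $\|F\|_Y<\infty$. By (\ref{bdd}), each quantity $|\cG(\psi_jF)|_{s,l}$ tends to zero as $l\to\infty$ and is bounded by $C\|\psi_jF\|_{H^{s-1}}$. Dominated convergence gives $|z|_{s,l}\to0$.
\end{proof}

\begin{prop}\label{periodic}
Let all roots have negative real parts. Let $s\ge1$, let $\nu\ge3$ be odd, and suppose that \Pa\ fails for $\alpha=(s-1)(\nu-1)$. Then there is a continuous homogeneous polynomial $g:H^1\to\R^n$ of degree $\nu$ such that (\ref{non}) has nonzero smooth periodic solutions with initial functions arbitrarily small in $H^s$.
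\end{prop}

\begin{proof}
There are roots $-\sigma_k+\ii\omega_k$ with $\omega_k\to+\infty$ and $\sigma_k\omega_k^\alpha\to0$. We may assume that $\omega_1\ge4\pi$ and $\omega_{k+1}-\omega_k\ge4\pi$. Let $v_k$ be unit vectors in $\operatorname{Ker}\Delta(-\sigma_k+\ii\omega_k)$, and put
$$
b_k=(\ii\omega_k)^{-1}\Delta(\ii\omega_k)v_k .
$$
Then $0<|b_k|\le C\sigma_k$.

By Ingham's inequality \cite{Ing}, exponentials whose real frequencies are separated by a fixed gap greater than $2\pi$ form a Riesz sequence in $L^2(-1,0)$. This applies to $\{\ee^{\pm\ii\omega_k\theta}\}$. Let $\eta_k$ be the element of the biorthogonal Riesz sequence which corresponds to $\ee^{\ii\omega_k\theta}$. Define
$$
\xi_k(\phi)=2\int_{-1}^0v_k^*\phi'(\theta)\,\overline{\eta_k(\theta)}\dd\theta,\qquad
g(\phi)=\RE\sum_k|\xi_k(\phi)|^{\nu-1}\xi_k(\phi)\frac{b_k}{|b_k|}.
$$
We have $\sum|\xi_k(\phi)|^2\le C\|\phi\|_{H^1}^2$, and $\nu-1$ is even. So $g$ is a continuous homogeneous polynomial of degree $\nu$.

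Put $a_k=|b_k|^{1/(\nu-1)}$ and $z(t)=\RE\big(a_k(\ii\omega_k)^{-1}\ee^{\ii\omega_kt}v_k\big)$. By biorthogonality, $\xi_k(z_t)=a_k\ee^{\ii\omega_kt}$ and $\xi_j(z_t)=0$ for $j\ne k$. Therefore
$$
g(z_t)=\RE\big(a_k\ee^{\ii\omega_kt}b_k\big)=\cD z(t),
$$
so $z$ is a periodic solution. Finally,
$$
\|z_0\|_{H^s}\le Ca_k\omega_k^{s-1}\le C(\sigma_k\omega_k^\alpha)^{1/(\nu-1)}\to0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Sufficiency is Theorem~\ref{T4} with $r=1$. For necessity, first take $g=0$. The admissible functions then form the space $D(A^{s-1})$, on which the graph norm is equivalent to the $H^s$ norm. The restriction of $T(t)$ to this space is similar to $T(t)$ by means of $(\sigma_0-A)^{s-1}$. Hence (\ref{lin}) is strongly stable, and its roots have negative real parts. Condition \Pa\ now follows from Proposition~\ref{periodic}.
\end{proof}

\section{Systems with pointwise delays}

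For system (\ref{point}) we have $\det\Delta(\lambda)=P(\lambda,\ee^{-\lambda h})$, where $\ee^{-\lambda h}=(\ee^{-\lambda h_1},\dots,\ee^{-\lambda h_\ell})$ and the polynomial $P$ does not depend on $h$. The idea is that $P$ can be small on the imaginary axis only together with its reflection in that axis, and that two coprime polynomials are rarely small together.

\subsection{An auxiliary result}

\begin{lem}\label{metric}
Let finitely many polynomials $P_a\in\C[\lambda,\zeta_1,\dots,\zeta_\ell]$ have no common non-constant factor. For almost every $h\in(0,1]^\ell$, and for every $h$ if $\ell=1$, there is $\gamma$ such that
$$
\max_a|P_a(\ii\omega,\ee^{-\ii\omega h})|\ge|\omega|^{-\gamma}\quad\text{for all large real }|\omega| .
$$
\end{lem}

\begin{proof}
Write $\zeta'=(\zeta_1,\dots,\zeta_{\ell-1})$ and $h=(h',h_\ell)$. By Gauss's lemma the $P_a$ are coprime in $\C(\lambda,\zeta')[\zeta_\ell]$. Clearing denominators in B\'ezout's identity, we find polynomials $U_a$ and $V\ne0$ such that
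\begin{equation}\label{bez}
\sum_aU_aP_a=V(\lambda,\zeta').
\end{equation}
If $\ell=1$, then $V$ depends on $\lambda$ only, and the lemma follows.

Let $\ell>1$ and argue by induction. The coefficients of the $P_a$, viewed as polynomials in $\zeta_\ell$, have no common non-constant factor. Fix $h'$ with rationally independent components such that the assertion holds for these coefficients, with an exponent $\gamma'$. Almost every $h'$ is of this kind. By Fubini's theorem it suffices to prove the assertion for almost every $h_\ell$.

Put $f(\lambda)=V(\lambda,\ee^{-\lambda h'})$ and let $d_0$ be the degree of $V$ in $\lambda$. In vertical strips, $\lambda^{-d_0}f(\lambda)$ differs by $O(1/|\lambda|)$ from a nontrivial sum of exponentials with distinct real exponents. On a vertical line far enough to the right, one term of this sum dominates the others. So Lemma~\ref{factor} applies to $f$. In this proof $N$ and $\Pi_\omega$ refer to this $f$.

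Let $d\ge1$ bound the degrees of all $P_a$ and $U_a$, and let $\gamma>d$. For an integer $k$ with large $|k|$, let $B_k$ be the set of $h_\ell\in(0,1]$ for which the required inequality fails at some $\omega\in[k,k+1]$. At such a point, (\ref{bez}) gives $|\Pi_k(\ii\omega)|\le C|k|^{d-\gamma}$. Hence $\omega$ is within $C|k|^{(d-\gamma)/N}$ of one of at most $N$ points $\omega'\in[k,k+1]$. These points are determined by the zeros of $\Pi_k$, so they do not depend on $h_\ell$. The derivative of $P_a(\ii\omega,\ee^{-\ii\omega h})$ in $\omega$ is $O(|k|^d)$, and therefore
\begin{equation}\label{small}
\max_a|P_a(\ii\omega',\ee^{-\ii\omega'h'},\ee^{-\ii\omega'h_\ell})|\le C|k|^{d+(d-\gamma)/N}.
\end{equation}
By the choice of $h'$, for each $\omega'$ one of the polynomials $P_a(\ii\omega',\ee^{-\ii\omega'h'},\cdot)$ has a coefficient of modulus at least $c|k|^{-\gamma'}$.

Let $Q$ be any polynomial in one variable of degree at most $d$ with a coefficient of modulus at least one. Factoring $Q$, we see that on the unit circle $|Q(\zeta)|\ge4^{-d}\min\{1,\operatorname{dist}(\zeta,Q^{-1}(0))\}^d$. So the part of the circle where $|Q|\le\varepsilon$ has length at most $C\varepsilon^{1/d}$. As $h_\ell$ runs over $(0,1]$, the point $\ee^{-\ii\omega'h_\ell}$ moves with speed $|\omega'|$ and goes round the circle at most $|\omega'|$ times. Thus (\ref{small}) implies
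$$
\operatorname{meas}B_k\le C\big(|k|^{\gamma'+d+(d-\gamma)/N}\big)^{1/d}.
$$
For large $\gamma$ this is summable in $k$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

\emph{Parts {\rm(a)} and {\rm(b)}.} In case (a) all delays are integer multiples of one number, so we may regard $P$ as a polynomial with $\ell=1$. Let $Q$ be an irreducible factor of $P$ over $\C$, of degree $d_j$ in $\zeta_j$. Put
$$
f(\lambda)=Q(\lambda,\ee^{-\lambda h}),\qquad
Q^*(\lambda,\zeta)=\zeta_1^{d_1}\cdots\zeta_\ell^{d_\ell}\;\overline{Q\big(-\bar\lambda,1/\bar\zeta_1,\dots,1/\bar\zeta_\ell\big)} .
$$
Then $Q^*$ is a nonzero polynomial whose degree in each variable is at most that of $Q$. Assume that all roots of the system have negative real parts. There are two cases.

Suppose first that $Q$ divides $Q^*$. Then $Q^*$ is a constant multiple of $Q$, so the zeros of $f$ are symmetric under $\lambda\mapsto-\bar\lambda$. Since $f$ has no zeros with $\RE\lambda\ge0$, it has no zeros at all.

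Otherwise $Q$ and $Q^*$ are coprime. They have equal moduli at the points $(\ii\omega,\ee^{-\ii\omega h})$. By Lemma~\ref{metric}, $|f(\ii\omega)|\ge|\omega|^{-\gamma}$ for large $|\omega|$, provided $h$ lies outside a null set. This set depends only on $Q$ and is empty if $\ell=1$. Let $-\sigma+\ii\omega$ be a zero of $f$ with $0<\sigma\le1$ and large $|\omega|$. The mean value inequality gives $|f(\ii\omega)|\le C\sigma|\omega|^{\deg Q}$, so $\sigma\ge c|\omega|^{-\gamma-\deg Q}$. Only finitely many other zeros have $\sigma\le1$.

Since $P$ has finitely many irreducible factors, \Pa\ holds for some $\alpha$.

\smallskip
\emph{Part {\rm(c)}.} We may assume that $\beta=h_2/h_1$ is irrational. The real numbers $\vartheta$ such that
\begin{equation}\label{liou}
\operatorname{dist}(\vartheta-2\pi k\beta,\,2\pi\mathbb Z)<\ee^{-k}\quad\text{for infinitely many }k\ge1
\end{equation}
form a dense $G_\delta$ set. Choose such a $\vartheta$ outside the countable set $2\pi(\mathbb Z+\beta\mathbb Z)$. In $\C=\R^2$ consider the equation
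$$
y(t)=\tfrac12y(t-h_1)+\tfrac12\ee^{\ii\vartheta}y(t-h_2),\qquad y=\dot z+z .
$$
It is of the form (\ref{point}). Its characteristic matrix is unitarily equivalent to the diagonal matrix with entries $f(\lambda)$ and $\overline{f(\bar\lambda)}$, where
$$
f(\lambda)=(\lambda+1)\big(1-\tfrac12\ee^{-\lambda h_1}-\tfrac12\ee^{\ii\vartheta-\lambda h_2}\big).
$$
A zero of $f$ with $\RE\lambda\ge0$ would require $\ee^{-\lambda h_1}=\ee^{\ii\vartheta-\lambda h_2}=1$. The choice of $\vartheta$ excludes this.

By convexity, $\int_{t-h_1}^t|y|^2+\int_{t-h_2}^t|y|^2$ does not increase. Together with $\dot z=-z+y$, this shows that $T(t)$ is bounded. A bounded semigroup whose generator has no imaginary spectrum is strongly stable \cite{AB,LV}. So the system is strongly stable.

On the other hand, for the integers $k$ in (\ref{liou}) and $\omega_k=2\pi k/h_1$ we have $M(\ii\omega_k)\ge\ee^k$. By (\ref{Mder}) with $j=0$, condition \Pa\ fails for every $\alpha$.\qed

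\subsection{An example}

The following system, with $b>0$, is used in \cite[Section~5]{RSB} to show that the roots do not determine strong stability:
$$
\dot z(t)=-\dot z(t-1)+\begin{pmatrix}-b&a\\0&-b\end{pmatrix}z(t).
$$
It is strongly stable for $a=0$ and unstable for $a\ne0$. In both cases the roots are the solutions of $\ee^{-\lambda}=-(1+b/\lambda)$, so they satisfy
$$
\ee^{-2\RE\lambda}=1+\frac{2b\RE\lambda+b^2}{|\lambda|^2}.
$$
Hence $\RE\lambda<0$, and $\RE\lambda\sim-b^2/(2|\lambda|^2)$ along the infinite sequence of roots. Thus \Pa\ holds exactly for $\alpha\ge2$.

By Theorem~\ref{T1}, small smooth solutions decay for every $a$ and every nonlinearity. Now let $a=0$. By Theorem~\ref{T4}, the zero solution is asymptotically stable in $H^5$ for every nonlinearity, and in $H^4$ for every regular one. For regular nonlinearities of order three it is asymptotically stable in $H^2$, which is the borderline case of Theorem~\ref{T2}. By Proposition~\ref{periodic}, the last statement is false in $H^1$.

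\section{Conclusion and perspectives}

We have shown that, for smooth data, stability in the first approximation of a neutral type system is a property of its characteristic roots alone. They must lie in the open left half-plane and approach the imaginary axis at most polynomially. Strong stability of the linear semigroup enters only when one asks for stability without loss of derivatives. A regular linear feedback in the sense of \cite{RSB} changes only the operator $L$. So such a feedback stabilizes the nonlinear system locally, in the sense of Theorem~\ref{T1}, as soon as the closed-loop roots satisfy \Pa.

Some questions are not settled here. Theorem~\ref{T2} is exact for regular nonlinearities of odd order. For even orders, for non-regular terms, and for the narrower class of nonlinearities depending on finitely many values of $z$, we do not claim that the smoothness required in Theorem~\ref{T4} is optimal. For even orders we expect the answer to depend on resonances between the roots. State-dependent delays are not covered, since they do not define smooth maps on $H^1$.

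\end{document}
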